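\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\KVar}{\mathrm{K}\mathbf{Var}_k}
\newcommand{\KMot}[1]{\mathrm{K}\mathbf{Mot}_{#1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bz}{{\boldsymbol{\zeta}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
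\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

\title[Brauer classes and character varieties]{Brauer classes and the virtual classes\\ of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study whether the virtual class of the irreducible locus of an $\SL_n$-representation variety is the class of $\PGL_n$ times the class of its quotient. Gonz\'alez-Prieto stated this identity for $n=2$ and asked whether it holds in higher rank. We show that it fails for every $n\geq 2$, even in the Grothendieck ring of stacks. We also find exactly what must be inverted to recover it: for Chow motives with coefficients in a ring $\Lambda\subseteq\QQ$, it holds for all finitely generated groups if and only if $n$ is invertible in $\Lambda$. The obstruction is an unramified Brauer class, which we detect by reduction to positive characteristic.
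\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero and a finitely generated group $\Gamma$. The homomorphisms $\Gamma\to\SL_n(k)$ form the representation variety $\fX_n(\Gamma)$. Conjugation defines a free action of $\PGL_n$ on the open set $\fX_n^{ir}(\Gamma)$ of irreducible representations. By Luna's slice theorem \cite{Luna}, the quotient map
$$
\fX_n^{ir}(\Gamma)\longrightarrow \cR_n^{ir}(\Gamma)
$$
onto the irreducible locus of the character variety is a $\PGL_n$-torsor in the \'etale topology.

Most computations of motivic invariants of character varieties go through this torsor. The arithmetic method of Hausel and Rodriguez-Villegas \cite{HRV}, carried out for $\SL_n$ by Mereb \cite{Mereb}, counts representations over finite fields. The geometric method of Logares, Mu\~noz and Newstead \cite{LMN,MM} cuts the representation variety into pieces with known $E$-polynomial. In both cases one then divides by the invariant of $\PGL_n$, which is legitimate because this group is connected.

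The Topological Quantum Field Theories introduced in \cite{GPLM} led to a more ambitious goal: to compute the virtual class of the character variety in the Grothendieck ring of varieties $\KVar$. The division now requires the identity
\begin{equation}\label{eq:mult}
[\fX_n^{ir}(\Gamma)]=[\PGL_n]\,[\cR_n^{ir}(\Gamma)],
\end{equation}
at least after inverting some polynomials in $q=[\mathbb{A}^1_k]$. This is not formal, since $\PGL_n$-torsors need not be Zariski locally trivial. In \cite[Proposition 7.3]{GP}, Gonz\'alez-Prieto states \eqref{eq:mult} for $n=2$ and every $\Gamma$, and he poses the case $n\geq 3$ as an open problem.

In this paper we solve this problem. The answer is negative in every rank, including rank two. To state it, let
$$
\delta_n(\Gamma)=[\fX_n^{ir}(\Gamma)]-[\PGL_n]\,[\cR_n^{ir}(\Gamma)]\in\KVar .
$$

\begin{theorem*}
Let $n\geq 2$.
\begin{enumerate}
\item There is a finitely presented group $\Gamma$ with $\delta_n(\Gamma)\neq 0$. Moreover, $\delta_n(\Gamma)$ does not become nilpotent after inverting all the non-zero elements of $\ZZ[q]$, nor in the dimensional completion of $\KVar[q^{-1}]$. In particular, \eqref{eq:mult} fails in the Grothendieck ring of stacks.
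\item Let $\Lambda$ be a subring of $\QQ$. The identity \eqref{eq:mult} holds for all finitely generated groups in the Grothendieck ring of Chow motives with coefficients in $\Lambda$ if and only if $n$ is invertible in $\Lambda$.
\end{enumerate}
\end{theorem*}

The groups are written down in Section \ref{sec:main}. For prime $n$ they are central extensions of free products of surface groups. For composite $n$ we multiply these by a metacyclic group.

It is known that general $\PGL_n$-torsors are not multiplicative. Koll\'ar \cite{Kollar} studied the case of conics, and Ekedahl \cite{Ek3} gave examples over smooth projective approximations of classifying spaces. This is why Behrend and Dhillon \cite{BD} impose torsor relations by hand. These examples do not settle \eqref{eq:mult}, because the torsors arising from $\SL_n$-character varieties are quite constrained. Their bases are often unirational, and the associated central simple algebras must be generated by elements of reduced norm one satisfying group relations. For prime $n$, a single non-central element of finite order already splits the algebra.

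Our proof uses the torsion in the cohomology of smooth projective varieties as an invariant of virtual classes. This idea, and its link with the Artin--Mumford invariant \cite{AM}, are due to Ekedahl \cite{Ek1,Ek2}. It reduces the problem to finding character varieties whose Brauer class is both unramified and non-zero. We obtain the two properties from the equation
$$
\prod_{i=1}^g[A_i,B_i]=\zeta\,\Id,
$$
where $p$ is a prime and $\zeta$ is a primitive $p$-th root of unity, by reducing it along two kinds of valuations. In residue characteristic zero we have $\zeta\neq 1$, so the residue algebra is non-commutative, and this rules out ramification. The argument is in the spirit of the work of Chinburg, Reid and Stover \cite{CRS} on quaternion algebras over character curves of knots. In residue characteristic $p$ we have $\zeta=1$, so the equation has obvious solutions in a division algebra, and Hensel's lemma lifts them.

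As a by-product, the polynomial formula of \cite{GP} for the $\SL_2$-character variety with a single puncture of monodromy $-\Id$ cannot hold as an identity of virtual classes in genus at least two (Corollary \ref{cor:surface}). Computations of $E$-polynomials are not affected, by part (2) of the theorem.

As a final remark, we do not decide whether \eqref{eq:mult} holds for the fundamental group of a closed orientable surface itself. In prime rank and genus at least two, we show that it fails either for this group or for the fundamental group of the circle bundle of Euler number one over the surface.

\section{Torsion invariants of virtual classes}\label{sec:torsion}

In this section we review the invariants of \cite{Ek1,Ek2} in the form that we need. Cohomology means \'etale cohomology, and $p$ is a prime.

For a subring $\Lambda\subseteq\QQ$, let $\KMot{\Lambda}$ be the Grothendieck ring of Chow motives over $k$ with coefficients in $\Lambda$. By Gillet and Soul\'e \cite{GS}, there is a ring homomorphism $\KVar\to\KMot{\Lambda}$ sending the class of a smooth projective variety to the class of its motive. If $p$ is not invertible in $\Lambda$, then $\Lambda\subseteq\ZZ_p$, so $H^i(-,\ZZ_p)$ is an additive functor on these motives. This justifies the following definition.

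\begin{defn}
Let $\tau_p:\KVar\to\ZZ[t]$ be the additive map given on a smooth projective variety $Y$ by
$$
\tau_p[Y]=\sum_i \operatorname{length}\big(H^i(Y,\ZZ_p)_{\mathrm{tors}}\big)\,t^i .
$$
It satisfies $\tau_p(qx)=t^2\tau_p(x)$. If $p\notin\Lambda^\times$, then $\tau_p(x)$ depends only on the image of $x$ in $\KMot{\Lambda}$.
\end{defn}

\begin{lem}\label{lem:persist}
Let $x\in\KVar$ satisfy $\tau_p(x)\neq0$. Then $x$ does not become nilpotent after inverting the non-zero elements of $\ZZ[q]$, nor in the dimensional completion of $\KVar[q^{-1}]$.
\end{lem}

\begin{proof}
Let $Y$ be smooth and projective with Betti numbers $b_i$. Let $r_{i,j}$ be the number of cyclic summands of $H^i(Y,\ZZ_p)_{\mathrm{tors}}$ of order at least $p^j$, and put $r_{i,\infty}=0$. For $1\leq j\leq\infty$, set
$$
P_j[Y]=\sum_i b_it^i+\sum_i r_{i,j}\,(t^{i-1}+t^i).
$$
As above, this extends additively to $\KVar$.

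The complex $R\Gamma(Y,\ZZ_p)$ is a direct sum of shifts of $\ZZ_p$ and of complexes $C_a=[\ZZ_p\xrightarrow{p^a}\ZZ_p]$. Moreover, $C_a\otimes C_b\simeq C_{\min(a,b)}\oplus C_{\min(a,b)}[-1]$. The K\"unneth formula thus shows that $P_j$ is a ring homomorphism. We have $P_j(q)=t^2$ and $\deg P_j[X]\leq 2\dim X$ for every variety $X$. Hence $P_j$ extends to the two rings in the statement, with values in $\QQ(t)$ and $\ZZ(\!(t^{-1})\!)$ respectively.

Finally, $(1+t^{-1})\tau_p(x)=\sum_{j\geq1}\big(P_j(x)-P_\infty(x)\big)$, so $P_j(x)\neq0$ for some $j\leq\infty$.
\end{proof}

Recall that the Grothendieck ring of stacks is the localization of $\KVar$ at $q$ and the elements $q^i-1$ \cite{Ek1}, so the lemma also covers that ring.

For an irreducible variety $X$, let $\widetilde X$ denote a smooth projective model and set
$$
\beta_p(X)=\operatorname{length}\big(H^3(\widetilde X,\ZZ_p)_{\mathrm{tors}}\big).
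$$
This number is a stable birational invariant \cite{AM}.

\begin{lem}\label{lem:top}
Let $X$ be a variety of dimension $d$. The coefficient of $t^{2d-2}$ in $\tau_p[X]$ is $\sum_i\beta_p(X_i)$, where the $X_i$ are the irreducible components of dimension $d$.
\end{lem}

\begin{proof}
By resolution of singularities, $[X]-\sum_i[\widetilde X_i]$ is an integral combination of smooth projective varieties of dimension less than $d$. Their cohomology in degree $2d-2$ is torsion-free. By Poincar\'e duality, the torsion of $H^{2d-2}(\widetilde X_i,\ZZ_p)$ is dual to that of $H^3(\widetilde X_i,\ZZ_p)$.
\end{proof}

To compute $\beta_p$ we use the unramified Brauer group $\Brnr(X)$. It consists of the classes in $\Br(k(X))$ whose residues vanish at all discrete valuations of $k(X)$ that are trivial on $k$. It is a stable birational invariant and equals $\Br(\widetilde X)$. Furthermore, there is an exact sequence
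$$
0\to(\QQ/\ZZ)^{c}\to\Brnr(X)\to\bigoplus_\ell H^3(\widetilde X,\ZZ_\ell(1))_{\mathrm{tors}}\to0,
$$
in which the last term is finite, and $c=0$ if and only if $\widetilde X$ has no non-zero regular $2$-forms \cite[Chapters 5 and 6]{CTS}. In particular, if $\Brnr(X)$ is finite, then $\beta_p(X)$ is the length of its $p$-primary part.

\section{The virtual class of a $\PGL_n$-torsor}\label{sec:torsors}

Let $E\to X$ be a $\PGL_n$-torsor over a variety. We call
$$
\delta(E)=[E]-[\PGL_n]\,[X]
$$
its \emph{defect}. The torsor determines an Azumaya algebra of degree $n$ on $X$. When $X$ is irreducible, the class $\alpha\in\Br(k(X))$ of its generic fibre will be called the \emph{Brauer class} of the torsor.

\begin{prop}\label{prop:brauer}
Suppose that $X$ is irreducible.
\begin{enumerate}[label=$\roman*)$]
\item The stable birational type of $E$ depends only on $X$ and $\alpha$, and not on $n$.
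\item If $\alpha$ is unramified, then $\Brnr(E)\cong\Brnr(X)/\langle\alpha\rangle$.
\item If $\alpha$ is unramified of order $p$ and $\Brnr(X)$ is finite, then $\beta_p(E)=\beta_p(X)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F=k(X)$, let $\cA$ be the generic fibre of the Azumaya algebra, and let $S$ be its Severi--Brauer variety. The generic fibre of $E$ is a torsor over $S$ under the stabilizer of a point of $\mathbb{P}^{n-1}$. This stabilizer is $\mathbb{G}_a^{n-1}\rtimes\GL_{n-1}$, which is special and rational. Hence $k(E)$ is purely transcendental over $F(S)$. Severi--Brauer varieties of Brauer equivalent algebras are stably birational, and $i)$ follows.

For $ii)$, recall that $\Br(F)\to\Br(S)$ is surjective with kernel $\langle\alpha\rangle$ \cite[Section 7.1]{CTS}. The group $\Brnr(E)$ is contained in $\Br(S)$ and contains the image of $\Brnr(X)$. It therefore suffices to prove that a class $\gamma\in\Br(F)$ which becomes unramified over $F(S)$ is itself unramified.

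Let $v$ be a discrete valuation of $F$ trivial on $k$. Since $\alpha$ is unramified, a maximal order of $\cA$ over the valuation ring of $v$ is Azumaya. Thus $S$ has a smooth model over this ring with geometrically integral special fibre. That fibre defines a valuation $w$ of $F(S)$ extending $v$. Its ramification index is one, and the residue field $\kappa(v)$ is algebraically closed in $\kappa(w)$. Consequently, the map $H^1(\kappa(v),\QQ/\ZZ)\to H^1(\kappa(w),\QQ/\ZZ)$ is injective and sends the residue of $\gamma$ at $v$ to its residue at $w$. The latter vanishes, so the former does too.

Part $iii)$ follows from $ii)$ and the last paragraph of Section \ref{sec:torsion}.
\end{proof}

Away from the primes dividing $n$ there is no obstruction. The proof is the usual Leray--Hirsch argument.

\begin{prop}\label{prop:positive}
If $n$ is invertible in $\Lambda\subseteq\QQ$, then the defect of every $\PGL_n$-torsor vanishes in $\KMot{\Lambda}$.
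\end{prop}

\begin{proof}
The defect is additive for stratifications of the base, so by noetherian induction we may replace $X$ by a non-empty open set. A central simple algebra of degree $n$ is split by an \'etale subalgebra of dimension $n$. We may thus assume that $X$ is smooth and connected, and that $E$ is trivialized by a finite \'etale map $f:X'\to X$ of degree $n$.

Let $B\subseteq\PGL_n$ be a Borel subgroup, let $\mathrm{Fl}=\PGL_n/B$, and let $Y=E/B$. As $B$ is special, $[E]=[B][Y]$ and $[\PGL_n]=[B][\mathrm{Fl}]$. We must therefore compare $Y$ with $X\times\mathrm{Fl}$.

We work in Voevodsky's category of geometric motives with coefficients in $\Lambda$ \cite{Voe}. Its Grothendieck ring is $\KMot{\Lambda}$, and the image there of a variety is the class of its motive with compact support \cite{Bon}. Since $Y$ and $X\times\mathrm{Fl}$ are smooth of the same dimension, by duality it is enough to show that $M(Y)\cong M(X\times\mathrm{Fl})$.

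Each character of $B$ defines line bundles on $Y$ and on $\mathrm{Fl}$. These characters have index $n$ in the weight lattice, so their first Chern classes generate the ring $\mathrm{CH}^*(\mathrm{Fl})\otimes\Lambda$. Choose homogeneous polynomials in these classes, of degrees $d_w$, which give a basis of that ring. The same polynomials on $Y$ define a morphism
$$
\varphi:M(Y)\longrightarrow\bigoplus_w M(X)(d_w)[2d_w]\cong M(X\times\mathrm{Fl}).
$$
The corresponding morphism $\varphi'$ over $X'$ is an isomorphism, because the torsor is trivial there. By base change and the projection formula, $\varphi$ and $\varphi'$ are compatible with $f$ and with the transposed finite correspondence ${}^tf$. Since $f\circ{}^tf=n$, the morphism $\varphi$ is a retract of $\varphi'$. Hence it is an isomorphism.
\end{proof}

\section{Twisted representation varieties}\label{sec:twisted}

Throughout this section we fix a prime $p$ and a genus $g\geq2$. For a $p$-th root of unity $\zeta\in\mu_p(k)$, possibly equal to $1$, set
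$$
R_\zeta=\Big\{(A_1,B_1,\dots,A_g,B_g)\in\SL_p^{2g}\;\Big|\;\prod_{i=1}^g[A_i,B_i]=\zeta\,\Id\Big\},
$$
where $[A,B]=ABA^{-1}B^{-1}$. If $\zeta\neq1$, every tuple in $R_\zeta$ is irreducible. Indeed, taking determinants on an invariant subspace of dimension $e$ gives $\zeta^e=1$. In this case, $M_\zeta=R_\zeta/\PGL_p$ is the twisted character variety.

\subsection{Geometry of the components}

\begin{lem}\label{lem:geometry}
The variety $R_\zeta$ is irreducible of dimension $(2g-1)(p^2-1)$, and it is smooth at the irreducible tuples. Its smooth projective models have no non-zero regular $1$-forms or $2$-forms. Moreover, $R_1$ is unirational.
\end{lem}

\begin{proof}
The product of commutators is a submersion at every irreducible tuple \cite{Goldman}. This gives the smoothness and the dimension there. For $\zeta=1$, irreducibility and unirationality were proved by Rapinchuk, Benyash-Krivetz and Chernousov \cite{RBC}, and unirationality implies the vanishing of forms.

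Let $\zeta\neq1$. The variety is defined over $\QQ(\zeta)$, so we may assume that $k=\CC$ and $\zeta=e^{2\pi i/p}$. Mereb \cite{Mereb} proved that $M_\zeta$ is connected and that its $E$-polynomial lies in $\ZZ[uv]$. Hence the smooth variety $R_\zeta$ is irreducible. By Proposition \ref{prop:positive} with $\Lambda=\QQ$, its $E$-polynomial also lies in $\ZZ[uv]$.

Let $d=\dim R_\zeta$. Varieties of smaller dimension do not contribute to the monomials $u^dv^{d-i}$. The coefficient of this monomial in the $E$-polynomial of $R_\zeta$ is therefore $\pm h^{d,d-i}(\widetilde R_\zeta)=\pm h^{i,0}(\widetilde R_\zeta)$, and it vanishes for $i>0$.
\end{proof}

We shall use several surfaces at once. For $N\geq1$ and $\bz=(\zeta_1,\dots,\zeta_N)\in\mu_p^N$, let
$$
E_\bz\subseteq R_{\zeta_1}\times\dots\times R_{\zeta_N}
$$
be the dense open set where the $2gN$ matrices have no common non-trivial invariant subspace. Set $X_\bz=E_\bz/\PGL_p$, and let $\alpha_\bz$ be the Brauer class of the torsor $E_\bz\to X_\bz$.

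By Lemma \ref{lem:geometry} and the K\"unneth formula, $\widetilde E_\bz$ has no non-zero regular $2$-forms. The same holds for $\widetilde X_\bz$, which is dominated by $E_\bz$. Thus
\begin{equation}\label{eq:finite}
\Brnr(X_\bz)\ \text{is finite.}
\end{equation}

For a field $K\supseteq k$, a $K$-point of $X_\bz$ is a $\PGL_p$-torsor over $K$ with an equivariant map to $E_\bz$. By Galois descent, this is the same as a central simple $K$-algebra $\cA$ of degree $p$ together with $2gN$ elements of reduced norm one which generate $\cA$ and satisfy the $N$ equations. The algebra $\cA$ is the fibre at this point of the Azumaya algebra on $X_\bz$.

\subsection{Residue characteristic zero}

\begin{prop}\label{prop:unramified}
If $\bz\neq(1,\dots,1)$, then $\alpha_\bz$ is unramified.
\end{prop}

\begin{proof}
Let $v$ be a discrete valuation of $k(X_\bz)$ trivial on $k$, with completion $K$ and residue field $\kappa$. Let $D$ be the algebra attached to the resulting $K$-point of $X_\bz$. If $D$ is split, the residue at $v$ vanishes.

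Otherwise $D$ is a division algebra, since its degree is prime. Then $v$ extends to $D$ by $x\mapsto\frac1pv(\operatorname{Nrd}x)$. Let $\cO_D$ be the valuation ring, $\overline D$ the residue division algebra and $e$ the ramification index, so that $e\,[\overline D:\kappa]=p^2$ \cite[Chapter XII]{Serre}.

Choose $j$ with $\zeta_j\neq1$. Elements of reduced norm one are units of $\cO_D$, so we can reduce the $j$-th equation to $\overline D$. Since $k$ embeds in $\kappa$, it exhibits a product of commutators in $\overline D^\times$ which is different from $1$. Hence $\overline D$ is not commutative. Its dimension over its centre is then a square greater than one that divides $p^2$. It follows that $\overline D$ is central of dimension $p^2$ over $\kappa$ and that $e=1$. Thus $\cO_D$ is an Azumaya algebra, and the residue at $v$ vanishes.
\end{proof}

\subsection{Residue characteristic $p$}

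We now show that these classes are non-zero. For an Azumaya algebra $\cA$, we write $\SL_1(\cA)$ for the smooth group scheme of its elements of reduced norm one.

\begin{lem}\label{lem:hensel}
Let $\cO$ be a henselian local ring whose residue field $\kappa$ is infinite of characteristic $p$. Let $\cA$ be an Azumaya $\cO$-algebra of degree $p$, and let $\zeta\in\cO$ satisfy $\zeta^p=1$. Then there exist $A_1,B_1,A_2,B_2\in\cA$ of reduced norm one such that $A_1,A_2$ generate $\cA$ and
$$
[A_1,B_1][A_2,B_2]=\zeta .
$$
\end{lem}

\begin{proof}
Let $G=\SL_1(\cA)$. Over $\overline\kappa$, consider the pairs in $\SL_p^2$ which generate the matrix algebra and in which each matrix has distinct eigenvalues. They form a non-empty open set. The group $G(\kappa)$ is Zariski dense, because $G_\kappa$ is connected and reductive and $\kappa$ is infinite \cite[Corollary 18.3]{Borel}. So there is such a pair $(a_1,a_2)$ in $G(\kappa)^2$. By smoothness it lifts to $(A_1,A_2)\in G(\cO)^2$, and these elements generate $\cA$ by Nakayama's lemma.

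Consider the morphism of smooth $\cO$-schemes
$$
\mu:G\times G\to G,\qquad \mu(B_1,B_2)=[A_1,B_1][A_2,B_2].
$$
We claim that it is smooth at the point $(1,1)$ of the special fibre. Over $\overline\kappa$, its differential there is
$$
\mathfrak{sl}_p\oplus\mathfrak{sl}_p\to\mathfrak{sl}_p,\qquad (Y_1,Y_2)\mapsto\sum_{i=1}^2\big(a_iY_ia_i^{-1}-Y_i\big).
$$
Every linear form on $\mathfrak{sl}_p$ can be written as $Y\mapsto\tr(ZY)$ with $Z\in\mathfrak{gl}_p$, and it is zero exactly when $Z$ is scalar. Suppose that this form vanishes on the image of the differential. Then $a_i^{-1}Za_i-Z$ is scalar for $i=1,2$. In an eigenbasis of $a_i$, this matrix has zero diagonal, so it is zero. Therefore $Z$ commutes with $a_1$ and $a_2$, and hence it is scalar. The differential is thus surjective, which proves the claim.

The scalar $\zeta$ lies in $G(\cO)$ and reduces to $1$, since $\kappa$ has characteristic $p$. So $(1,1)$ is a smooth $\kappa$-point of the $\cO$-scheme $\mu^{-1}(\zeta)$. As $\cO$ is henselian, it lifts to an $\cO$-point $(B_1,B_2)$.
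\end{proof}

\begin{prop}\label{prop:nonzero}
For every $\bz\in\mu_p^N$, the class $\alpha_\bz$ has order $p$.
\end{prop}

\begin{proof}
Extend the $p$-adic valuation of $\QQ$ to a valuation of $k$, with residue field $\kappa_0$. Let $\cO$ be the henselization of the ring of the Gauss valuation on $k(x,y)$. It is a valuation ring with residue field $\kappa=\kappa_0(x,y)$, and its fraction field $K$ contains $k$.

There is a central division algebra $W$ of degree $p$ over $\kappa$. For instance, take the ring of fractions of the Weyl algebra $\kappa_0\langle U,V\rangle/(UV-VU-1)$, with $U^p=x$ and $V^p=y$. Since $\cO$ is henselian, $W$ lifts to an Azumaya $\cO$-algebra $\cA$ \cite[Th\'eor\`eme 6.1]{Gro}.

The algebra $D=\cA\otimes_\cO K$ is a division algebra. Indeed, $\cA$ is finite and free over a valuation ring, so every non-zero element of $D$ has a scalar multiple in $\cA$ with non-zero reduction. That reduction is invertible in $W$, so the multiple is invertible in $\cA$.

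Apply Lemma \ref{lem:hensel} to each $\zeta_j$ and complete the solutions by $A_i=B_i=1$ for $i>2$. We obtain a $K$-point of $X_\bz$ whose algebra is $D$. It lies in the open set $X_\bz^\circ$ where each of the $N$ tuples is irreducible, so the Azumaya algebra has non-zero class in $\Br(X_\bz^\circ)$. This open set is smooth and irreducible by Lemma \ref{lem:geometry}, so $\Br(X^\circ_\bz)$ injects into $\Br(k(X_\bz))$. Thus $\alpha_\bz\neq0$. Being the class of an algebra of degree $p$, it has order $p$.
\end{proof}

\section{Failure of multiplicativity}\label{sec:main}

Keep $p$ and $g$ as above. For $N\geq1$, consider the finitely presented group
$$
\Gamma_N=\Big\langle\, a_{ij},b_{ij}\ \ (1\leq i\leq g,\ 1\leq j\leq N)\;\Big|\;z_j=\prod_{i=1}^g[a_{ij},b_{ij}]\ \text{is central for all } j\,\Big\rangle .
$$
Its abelianization is $\ZZ^{2gN}$. By Schur's lemma, an irreducible representation into $\SL_p$ sends each $z_j$ to a scalar in $\mu_p$. Therefore
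$$
\fX_p^{ir}(\Gamma_N)=\bigsqcup_{\bz\in\mu_p^N}E_\bz,\qquad \cR_p^{ir}(\Gamma_N)=\bigsqcup_{\bz\in\mu_p^N}X_\bz .
$$

\subsection{Prime rank}

The reason for taking $N$ large is the following. We do not control the contribution of the component $\bz=(1,\dots,1)$, but it grows at most linearly in $N$, whereas the number of remaining components grows exponentially.

For later use, we also enlarge the structure group. For $m\geq1$, let $E_{N,m}\to\cR_p^{ir}(\Gamma_N)$ be the $\PGL_{pm}$-torsor induced from $\fX_p^{ir}(\Gamma_N)$ along $h\mapsto h\otimes\Id_m$.

\begin{thm}\label{thm:prime}
If $p^N-1>N\beta_p(R_1)$, then $\tau_p(\delta(E_{N,m}))\neq0$ for every $m\geq1$. In particular, $\tau_p(\delta_p(\Gamma_N))\neq0$ for all sufficiently large $N$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:geometry}, all the components of $E_{N,m}$ and of $\PGL_{pm}\times\cR_p^{ir}(\Gamma_N)$ have the same dimension $d$. Enlarging the structure group replaces the Azumaya algebra $\cA$ by the matrix algebra $M_m(\cA)$, so it preserves the Brauer class. By Proposition \ref{prop:brauer} $i)$, the component of $E_{N,m}$ over $X_\bz$ is stably birational to $E_\bz$. Since $\PGL_{pm}$ is rational, Lemma \ref{lem:top} shows that the coefficient of $t^{2d-2}$ in $\tau_p(\delta(E_{N,m}))$ is
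$$
\sum_{\bz\in\mu_p^N}\big(\beta_p(E_\bz)-\beta_p(X_\bz)\big).
$$

If $\bz\neq(1,\dots,1)$, then $\alpha_\bz$ is unramified of order $p$ by Propositions \ref{prop:unramified} and \ref{prop:nonzero}. By \eqref{eq:finite} and Proposition \ref{prop:brauer} $iii)$, the corresponding term equals $-1$.

The remaining term is at most $\beta_p(R_1^N)$. The smooth projective variety $\widetilde R_1$ is unirational, hence simply connected. So its first $\ZZ_p$-cohomology group vanishes and its second one is torsion-free. The K\"unneth formula then gives $\beta_p(R_1^N)=N\beta_p(R_1)$.

The coefficient is therefore at most $N\beta_p(R_1)-(p^N-1)$, which is negative.
\end{proof}

\subsection{Composite rank}

Now let $n=pm$ with $m\geq2$. For each of the infinitely many primes $\ell\equiv1\pmod m$, choose $r$ of multiplicative order $m$ modulo $\ell$ and set
$$
H_\ell=\langle\, u,s\mid u^\ell=1,\ sus^{-1}=u^r\,\rangle .
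$$

\begin{lem}\label{lem:metacyclic}
Every finite-dimensional irreducible representation $\sigma$ of $H_\ell$ with $\sigma(u)\neq\Id$ has dimension $m$. Up to isomorphism, exactly $p(\ell-1)/m$ of them satisfy $(\det\sigma)^p=1$.
\end{lem}

\begin{proof}
The element $s^m$ is central, so it acts by a scalar $\lambda\in k^\times$. Let $w$ be an eigenvector of $\sigma(u)$ with eigenvalue $\xi\neq1$. The vectors $\sigma(s)^{-i}w$, for $0\leq i<m$, have the distinct eigenvalues $\xi^{r^i}$ and span an invariant subspace. Hence they form a basis.

It follows that $\sigma$ is determined by $\lambda$ and by the orbit of $\xi$ under $\xi\mapsto\xi^r$, and all such data occur. There are $(\ell-1)/m$ orbits. Finally, $\det\sigma(u)=\xi^{1+r+\dots+r^{m-1}}=1$ and $\det\sigma(s)=(-1)^{m-1}\lambda$, so the condition on the determinant leaves $p$ values of $\lambda$.
\end{proof}

\begin{thm}\label{thm:composite}
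Let $N$ be as in Theorem \ref{thm:prime}. Then $\tau_p(\delta_n(\Gamma_N\times H_\ell))\neq0$ for all primes $\ell\equiv1\pmod m$ with at most one exception.
\end{thm}

\begin{proof}
The irreducible representations of $\Gamma_N\times H_\ell$ that are trivial on $u$ form the closed subset $\fX_n^{ir}(\Gamma_N\times\ZZ)$, which does not depend on $\ell$. Let $U_\ell$ be its complement.

Every representation in $U_\ell$ is isomorphic to a tensor product $\rho\otimes\sigma$ of irreducible representations of $\Gamma_N$ and $H_\ell$, and the factors are unique up to isomorphism. By Lemma \ref{lem:metacyclic}, $\sigma$ has dimension $m$, so $\rho$ has dimension $p$. The product takes values in $\SL_n$ if and only if $(\det\rho)^m=1$ and $(\det\sigma)^p=1$.

There are $m^{2gN}$ characters $\psi$ of $\Gamma_N$ with $\psi^m=1$. For each of them choose a character $\chi_\psi$ with $\chi_\psi^p=\psi$, which is possible because the abelianization is free. The $p$-dimensional representations with determinant $\psi$ are then exactly the $\chi_\psi\otimes\rho_0$ with $\rho_0\in\fX_p(\Gamma_N)$.

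For each pair $(\psi,\sigma)$, the map $\rho_0\mapsto(\chi_\psi\otimes\rho_0)\otimes\sigma$ induces a $\PGL_n$-equivariant morphism $E_{N,m}\to U_\ell$. Together they give a bijective morphism onto $U_\ell$ from the disjoint union of
$$
c_\ell=m^{2gN-1}p(\ell-1)
$$
copies of $E_{N,m}$, and also a bijective morphism between the quotients by $\PGL_n$. In characteristic zero, a bijective morphism is a piecewise isomorphism. Therefore
$$
\delta_n(\Gamma_N\times H_\ell)=\delta_n(\Gamma_N\times\ZZ)+c_\ell\,\delta(E_{N,m}).
$$
The integers $c_\ell$ are distinct and $\tau_p(\delta(E_{N,m}))\neq0$ by Theorem \ref{thm:prime}. So $\tau_p$ vanishes on the right-hand side for at most one $\ell$.
\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
By Theorems \ref{thm:prime} and \ref{thm:composite}, for every prime $p$ dividing $n$ there is a finitely presented group $\Gamma$ with $\tau_p(\delta_n(\Gamma))\neq0$. Part (1) follows from Lemma \ref{lem:persist}.

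If $n$ is not invertible in $\Lambda$, choose a prime $p\mid n$ that is not invertible in $\Lambda$. For the corresponding group, $\delta_n(\Gamma)$ has non-zero image in $\KMot{\Lambda}$. If $n$ is invertible in $\Lambda$, then \eqref{eq:mult} holds in $\KMot{\Lambda}$ by Proposition \ref{prop:positive}. This proves part (2).
\end{proof}

\subsection{Surface groups}

We finish with the case $N=1$. The group $\Gamma_1$ is the fundamental group of the circle bundle of Euler number one over the closed orientable surface $\Sigma_g$.

\begin{cor}\label{cor:surface}
Let $p$ be a prime and let $g\geq2$.
\begin{enumerate}[label=$\roman*)$]
\item In rank $p$, the identity \eqref{eq:mult} fails for at least one of the groups $\pi_1(\Sigma_g)$ and $\Gamma_1$.
\item If $\zeta\neq1$, there are no polynomials $f\neq0$ and $h$ with integer coefficients such that $f(q)[M_\zeta]=h(q)$ in $\KVar$.
\end{enumerate}
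\end{cor}

\begin{proof}
We have $\delta_p(\Gamma_1)-\delta_p(\pi_1(\Sigma_g))=\sum_{\zeta\neq1}\delta(R_\zeta)$. As in the proof of Theorem \ref{thm:prime}, one coefficient of the image of this sum under $\tau_p$ is $-(p-1)$. This proves $i)$.

For $ii)$, Propositions \ref{prop:unramified} and \ref{prop:nonzero} together with \eqref{eq:finite} give $\beta_p(M_\zeta)>0$. So $\tau_p[M_\zeta]\neq0$ by Lemma \ref{lem:top}. A relation as in the statement would give $f(t^2)\,\tau_p[M_\zeta]=\tau_p(h(q))=0$, which is impossible.
\end{proof}

For $p=2$, part $ii)$ shows that the second theorem in the introduction of \cite{GP} does not hold in the localized Grothendieck ring when $g\geq2$, $\sigma=-1$ and $r=0$, in the notation used there.

\begin{rmk}
The proof of \cite[Proposition 7.3]{GP} passes to the double cover on which an eigenvalue of one generator has been chosen. The torsor is indeed Zariski locally trivial there. The proof then uses a trivialization in which the deck involution acts on $\PGL_2$ through a constant permutation matrix. This would reduce the structure group of the original torsor to a subgroup of order two that lifts to $\GL_2$, so the Brauer class would vanish. By Proposition \ref{prop:nonzero}, such a trivialization does not exist in general.
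\end{rmk}

\begin{rmk}
The division by $[\PGL_2]$ in \cite{GP} is valid as soon as there is a puncture of Jordan type. The unique eigenline of its monodromy reduces the torsor to a Borel subgroup, and Borel subgroups are special.
\end{rmk}

\end{document}
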